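\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bk}{\bm{k}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{Exact Ground-State Energy of Cooper Triples and Absence of Their Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper triples, the three-fermion analogs of Cooper pairs, have been predicted to condense under a weak three-body attraction on the basis of a BCS-like variational wave function. In this work, we obtain the exact energy of the underlying Hamiltonian in the thermodynamic limit, at any coupling and temperature and for arbitrary orientations and shapes of the momentum triangles. The triples do not condense: their occupation number is bounded independently of the volume, and the predicted condensation energy results from omitted fermionic signs. The true energy gain is of order one in the volume and is given in closed form by the free three-body propagator. An extensive gain appears when the attraction acts on a finite range of center-of-mass momenta, and we derive its exact leading form for a long-range attraction. This provides a limit in which the ladder approximation for tripling fluctuations is rigorous.
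\end{abstract}
\maketitle

\noindent
{\it Introduction}---
Bound clusters in a Fermi sea occur in metals, atomic gases, and dense nuclear matter. For clusters of two fermions, the ground state is described by the Bardeen-Cooper-Schrieffer (BCS) wave function~\cite{BCS}. Although it was introduced variationally, it gives the exact energy density when the interaction is restricted to pairs of zero total momentum~\cite{BZT}.

Three-component fermions can also form in-medium three-body states, called Cooper triples~\cite{Niemann,Kirk,Tajima}. Akagami, Tajima, and Iida~\cite{ATI} introduced a reduced Hamiltonian for triples of zero total momentum and a BCS-like trial state with one fixed family of equilateral momentum triangles. They concluded that the triples condense, with an energy gain
\begin{align}
\label{claim}
3V\rho(0)\Lambda^2\exp\left(-\frac{3}{\rho(0)U}\right)
\end{align}
at weak coupling $U$. Here $V$ is the volume, $\rho(0)$ the density of states per component and volume, and $\Lambda$ an energy cutoff. The proposal was later carried over to a lattice~\cite{ATI2}. Superpositions of orientations, other triangle shapes, finite coupling, and finite temperature were not solved. In a separate development, tripling fluctuations have been described by summing three-body ladder diagrams~\cite{TIKL}, following the treatment of pairs in Ref.~\cite{NSR}. This approach is also an approximation.

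Fermi statistics alone does not settle whether a triple state can be macroscopically occupied, since the bounds of Yang and Bell~\cite{Yang,Bell} allow the three-body density matrix to have an eigenvalue proportional to the particle number. It is known, on the other hand, that odd operators can be estimated through their anticommutators~\cite{Bell,Christiansen}, and that normalized sums of them over many sites stay bounded~\cite{Krumnow} and obey a fermionic central limit theorem~\cite{Hudson}. We build on these ideas. The difficulty here is that each mode may belong to many triangles and that the state is the unknown interacting one.

In this work, we replace the variational estimate by an exact solution. We show that the condensate of Ref.~\cite{ATI} does not exist and that Eq.~(\ref{claim}) is incorrect. The actual energy shift, valid at every coupling and temperature, is given by Eqs.~(\ref{mainT}) and (\ref{main}). We then admit an extensive number of center-of-mass momenta and obtain the energy density, Eq.~(\ref{mainKac}). The required estimates are proved in the Appendices. We set $\hbar=k_{\rm B}=1$ and keep $V$ explicit. The letter $C$ denotes constants that may depend on the coupling, temperature, and frequency, but not on the volume or the interaction range.\\

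\noindent
{\it Model}---
We consider fermions with components $\gamma={\rm r,g,b}$ in a periodic box of volume $V=L^3$. A mode $a=(\bk,\gamma)$ has annihilation operator $c_a$ and energy $\xi_a=\bk^2/(2m)-\mu_\gamma$. A triangle $e=(a_1,a_2,a_3)$ consists of one mode of each component, with zero total momentum. We write $F_e=c_{a_3}c_{a_2}c_{a_1}$ and $E_e=\xi_{a_1}+\xi_{a_2}+\xi_{a_3}$. The Hamiltonian is
\begin{align}
\label{H}
H=K-UF^\dag F,\qquad F=\sum_e w_eF_e,
\end{align}
where $K=\sum_a\xi_ac_a^\dag c_a$ and $U>0$. The weights $w_e$ are arbitrary apart from the following conditions.

(i) They involve only the $M\le CV$ modes below a fixed momentum cutoff, which we take above the Fermi momenta. All other modes decouple.

(ii) Two distinct triangles share at most one mode. This follows from momentum conservation.

(iii) The weight is spread over the modes, in the sense that $\sum_{e\ni a}|w_e|^2\le C/V$ for every $a$.

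(iv) The free three-body spectral measure
\begin{align}
\label{sigma0}
\sigma_0^V&=\sum_e|w_e|^2p_e\,\delta_{E_e},\nn\\
p_e&=\prod_{a\in e}(1-n_a)+\prod_{a\in e}n_a,
\end{align}
converges weakly to a measure $\sigma_0$ as $V\to\infty$. Here $n_a$ is the free occupation number at temperature $T$, and $\delta_E$ is a unit point mass. At $T=0$, modes with $\xi_a=0$ are counted as filled.

The model of Ref.~\cite{ATI} has equal chemical potentials and equilateral triangles. For a single orientation, $w_e=V^{-1/2}\theta(\Lambda-|\xi_{\bk}|)$. When $N_R$ orientations are kept for each $\bk$, we divide $w_e$ by $\sqrt{N_R}$, which leaves the Cooper equation of that work unchanged. Reference~\cite{ATI} treats $\bk$ as continuous, and any discretization obeying (i)--(iv) may be used. At $T=0$, $\sigma_0$ then has the density $\rho(E/3)/3$ on $|E|<3\Lambda$, where $\rho(\xi)$ is the one-body density of states.

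We denote the grand potential by $\Omega(U)$. At $T=0$ it is the ground-state energy $E_0$ of $H$, and $\Omega(0)$ is the Fermi-sea energy $E_0^{\rm FS}$. Unless stated otherwise, $\av{\cdots}$ refers to the Gibbs state of $H$, which at $T=0$ is the equal-weight mixture of ground states. The free average is $\av{\cdots}_0$.\\

\noindent
{\it Occupation of a triple state}---
Let us first ask how many triples can share one wave function. For any totally antisymmetric amplitude $w$ on $M$ modes, define
\begin{align}
A&=\sum_{a_1<a_2<a_3}w_{a_1a_2a_3}c_{a_3}c_{a_2}c_{a_1},\nn\\
\varrho_{aa'}&=\sum_{a_2<a_3}w_{aa_2a_3}w^*_{a'a_2a_3},
\end{align}
and let $\lambda$ be the largest eigenvalue of $\varrho$. In Appendix A we prove the operator inequality
\begin{align}
\label{norm}
A^\dag A\le\{A,A^\dag\}\le 2M\lambda .
\end{align}
We also prove that, in an arbitrary state,
\begin{align}
\label{conc}
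\left|\av{\{A,A^\dag\}}-\av{\{A,A^\dag\}}_0\right|\le C\lambda\sqrt{M\av{\cN}},
\end{align}
where $\cN$ counts the particles above and the holes below the Fermi surface, and the free average is taken in the Fermi sea. The constant in Eq.~(\ref{norm}) is optimal up to a factor of six, as one sees from $M/3$ disjoint triangles of equal weight.

For $A=F$, condition (ii) makes $\varrho$ diagonal and (iii) gives $\lambda\le C/V$. Hence
\begin{align}
\label{bounded}
\|F\|^2\le C,\qquad -CU\le\Omega(U)-\Omega(0)\le0 .
\end{align}
The occupation $\av{F^\dag F}$ is thus bounded in every state. The order parameter of Ref.~\cite{ATI} has the magnitude $\Delta=\frac23UV^{-1/2}|\av{F}|$, so it vanishes as $V\to\infty$, even in states that mix fermion parities. The second bound in Eq.~(\ref{bounded}) also holds if any other interaction is added to $K$. The term $-UF^\dag F$ therefore cannot shift a thermodynamic phase boundary, in particular that of a paired phase. If the factor $N_R^{-1/2}$ is dropped, the gain is at most $CUN_R$, which is still subextensive for $N_R=o(V)$.

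One may wonder whether some other triple state is macroscopically occupied. At $T=0$, comparison with the Fermi sea gives $\av{K}-E_0^{\rm FS}\le U\|F\|^2$. Each excitation costs $|\xi_a|$, so that for any $\eta>0$,
\begin{align}
\label{few}
\av{\cN}\le\#\{a:|\xi_a|<\eta\}+\frac{\av{K}-E_0^{\rm FS}}{\eta}.
\end{align}
Taking $V\to\infty$ and then $\eta\to0$, we find $\av{\cN}=o(V)$. Any normalized $w$ has $\lambda\le1$ and $\av{\{A,A^\dag\}}_0\le1$, and Eq.~(\ref{conc}) then yields $\av{A^\dag A}=o(V)$ uniformly in $w$. The three-body density matrix of the ground state has no macroscopic eigenvalue.\\

\noindent
{\it Variational wave function revisited}---
It is instructive to locate the origin of Eq.~(\ref{claim}). The trial state of Ref.~\cite{ATI} is $\prod_j(u_j+v_jF_j^\dag)|0\rangle$, where $j$ labels disjoint triangles in the order of the product and $|u_j|^2+|v_j|^2=1$. Since each $F_j$ is odd, moving it through a factor $u_l+v_lF_l^\dag$ reverses the sign of $v_l$. For $j<j'$ one therefore obtains, in this state,
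\begin{align}
\label{string}
\av{F_j^\dag F_{j'}}=v_j^*u_ju_{j'}^*v_{j'}\prod_{j<l<j'}\left(|u_l|^2-|v_l|^2\right).
\end{align}
The last product is absent for pairs, and it is missing from Eq.~(11) of Ref.~\cite{ATI}. With it, the interaction energy obeys Eq.~(\ref{bounded}). For BCS coefficients with a gap parameter $\Delta>0$, the kinetic energy exceeds $E_0^{\rm FS}$ by
\begin{align}
\frac{3V}{2}\int_{-\Lambda}^{\Lambda}d\xi\,\rho(\xi)|\xi|\left(1-\frac{|\xi|}{\sqrt{\xi^2+\Delta^2}}\right)+o(V).
\end{align}
The trial state thus lies above the Fermi sea by an extensive amount.\\

\noindent
{\it Three-body propagator}---
We now determine the true triple correlations. As in the equation-of-motion method~\cite{Mori}, we give operators the inner product $(A,B)=\av{\{A^\dag,B\}}$, with seminorm $\|A\|_*$. Since the state commutes with $H$, the map $\cL A=[A,H]$ is self-adjoint once null vectors are divided out. For nonreal $z$, the full and free propagators are
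\begin{align}
g(z)&=\left(F,(z-\cL)^{-1}F\right)=\int\frac{d\sigma(\omega)}{z-\omega},\nn\\
g_0^V(z)&=\int\frac{d\sigma_0^V(E)}{z-E}.
\end{align}
We write $g_0$ for the limit of $g_0^V$.

Consider $F_z=\sum_ew_eF_e/(z-E_e)$, which satisfies $\av{\{F_z,F^\dag\}}_0=g_0^V(z)$. We have $[F_e,K]=E_eF_e$. Because $\{F_z,F\}=0$, we also have $[F_z,F^\dag F]=\{F_z,F^\dag\}F$. This leads to the exact relation
\begin{align}
\label{eom}
(z-\cL)F_z=\left[1+Ug_0^V(z)\right]F+UY_zF,
\end{align}
where $Y_z=\{F_z,F^\dag\}-g_0^V(z)$. Applying $(z-\cL)^{-1}$ and taking the inner product with $F$, we obtain
\begin{align}
\label{dyson}
\left|(1+Ug_0^V)g-g_0^V\right|\le|\av{Y_z}|+\frac{U\|F\|_*\|Y_zF\|_*}{|{\rm Im}\,z|}.
\end{align}
In Appendix B we show that the right side vanishes as $V\to\infty$ and that $\av{\{F,F^\dag\}}\to\sigma_0(\mathbb{R})$, for every $U$ and $T\ge0$. Physically, the anticommutator is an average over all modes and cannot be changed by a vanishing density of excitations. Therefore,
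\begin{align}
\label{gU}
g(z)\longrightarrow g_U(z)=\frac{g_0(z)}{1+Ug_0(z)}.
\end{align}

The function $g_U$ is the Stieltjes transform of a measure $\sigma_U$ with total mass $\sigma_0(\mathbb{R})$. Indeed, $\sigma_U$ is the spectral measure of the constant function $1$ for the operator $E-U|1\rangle\langle1|$ on $L^2(\sigma_0)$. Since both the transforms and the total masses converge, $\sigma$ converges weakly to $\sigma_U$.\\

\noindent
{\it Ground-state energy}---
The Hellmann-Feynman theorem and the Lehmann representation give
\begin{align}
\label{HF}
\Omega(U)-\Omega(0)&=-\int_0^Udu\,\av{F^\dag F}_u,\nn\\
\av{F^\dag F}&=\int n_{\rm F}\,d\sigma,
\end{align}
where $u$ is the running coupling and $n_{\rm F}(\omega)=1/(e^{\omega/T}+1)$. At $T=0$, $n_{\rm F}$ is a step function with $n_{\rm F}(0)=1/2$.

Weak convergence allows us to replace $\sigma$ by $\sigma_u$ unless $T=0$ and $\sigma_u$ has an atom at zero. Such an atom requires $1+ug_0(i\eta)\to0$ as $\eta\downarrow0$, which happens for at most one $u>0$. By Eq.~(\ref{bounded}) and dominated convergence, the limit $\epsilon(U)$ of $\Omega(U)-\Omega(0)$ exists, and
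\begin{align}
\label{epsint}
\epsilon(U)=-\int_0^Udu\int n_{\rm F}\,d\sigma_u .
\end{align}
We next use the absolutely convergent expansion $n_{\rm F}(E)=\frac12+T\sum_n{\rm Re}\,(i\omega_n-E)^{-1}$, with $\omega_n=(2n+1)\pi T$, or its integral form at $T=0$. Since $\int_0^Udu\,{\rm Re}\,g_u=\ln|1+Ug_0|$, we arrive at
\begin{align}
\label{mainT}
\epsilon(U)=-\frac U2\sigma_0(\mathbb{R})-T\sum_{n\in\mathbb{Z}}\ln|1+Ug_0(i\omega_n)|
\end{align}
for $T>0$, and
\begin{align}
\label{main}
\lim_{V\to\infty}\left(E_0-E_0^{\rm FS}\right)={}&-\frac U2\sigma_0(\mathbb{R})\nn\\
&-\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\ln|1+Ug_0(i\omega)|
\end{align}
for the ground state. This is the energy shift of free fermions scattered by one separable impurity~\cite{Fumi}. The triangles enter only through $\sigma_0$, so superposing orientations at fixed $\sigma_0$ gains no energy. The derivation uses neither equal populations nor the dimension of space.

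Let us evaluate Eq.~(\ref{main}) for the model of Ref.~\cite{ATI}, taking the density of states to be constant within the shell as was done there. With $x=\rho(0)U/3$, we have $Ug_0(i\omega)=-2ix\arctan(3\Lambda/\omega)$, and hence
\begin{align}
\label{flat}
\epsilon=-3\Lambda\left\{x+\int_0^\infty\frac{ds}{2\pi}\ln\left[1+4x^2\arctan^2\frac1s\right]\right\}.
\end{align}
Using $\int_0^\infty ds\,\arctan^2(1/s)=\pi\ln2$, we find at weak coupling
\begin{align}
\epsilon=-\Lambda\left\{\rho(0)U+\frac{2\ln2}{3}[\rho(0)U]^2+O(U^4)\right\}.
\end{align}
In contrast to Eq.~(\ref{claim}), this is independent of $V$ and analytic at $U=0$.

The same solution shows what becomes of the Cooper instability. For $|\omega|<3\Lambda$, Eq.~(\ref{gU}) gives
\begin{align}
\frac{d\sigma_U}{d\omega}=\frac{\rho(0)/3}{\left[1+x\ln\frac{3\Lambda+\omega}{3\Lambda-\omega}\right]^2+\pi^2x^2}.
\end{align}
There is no gap, and no pole at the energy $-3\Lambda e^{-1/x}$ obtained with a frozen Fermi sea. Freezing the sea keeps only the three-particle term of $p_e$, which produces a logarithm in $g_0$ at small $\omega$. For pairs, the hole term has the opposite sign and doubles this logarithm. For triples, it has the same sign and cancels it.\\

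\noindent
{\it Attraction of finite range}---
We have seen that a single center-of-mass momentum supplies only a bounded energy. We therefore turn to
\begin{align}
\label{HKac}
H&=K-U\sum_{\bQ}v(\ell\bQ)F_{\bQ}^\dag F_{\bQ},\\
F_{\bQ}&=\frac1V\sum_{\bk_1+\bk_2+\bk_3=\bQ}\phi(\bk_1,\bk_2,\bk_3)\,c_{\bk_3,{\rm b}}c_{\bk_2,{\rm g}}c_{\bk_1,{\rm r}},\nn
\end{align}
where $\phi$ and $v\ge0$ are fixed smooth functions of compact support. Formally, $\phi=v=1$ is the contact interaction. At fixed $\ell$, Eq.~(\ref{HKac}) is a translation-invariant three-body attraction of range $\ell$ in the center-of-mass coordinate, and it involves $O(V\ell^{-3})$ values of $\bQ$.

We take $\ell\to\infty$ and $L/\ell\to\infty$ at arbitrary relative rates. This includes taking the thermodynamic limit first, as in the theory of Kac potentials~\cite{LP}. Each $F_{\bQ}$ obeys (i)--(iii) with the same constants. Its free measure is a Riemann sum, which converges, uniformly for $|\bQ|\le C/\ell$, to
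\begin{align}
\label{sigmaphi}
\sigma_0=\int\frac{d^3k_1d^3k_2}{(2\pi)^6}\,|\phi|^2\,p_e\,\delta_{E_e},\quad \bk_3=-\bk_1-\bk_2 .
\end{align}

Write $v_{\bQ}=v(\ell\bQ)$, and attach a label $\bQ$ to the quantities defined above. Equation~(\ref{eom}) becomes
\begin{align}
(z-\cL)F_{z,\bQ}&=\left[1+Uv_{\bQ}g^V_{0,\bQ}(z)\right]F_{\bQ}+UR_{\bQ},\nn\\
R_{\bQ}&=\sum_{\bQ'}v_{\bQ'}Y_{\bQ\bQ'}F_{\bQ'},
\end{align}
with $Y_{\bQ\bQ'}=\{F_{z,\bQ},F_{\bQ'}^\dag\}-\delta_{\bQ\bQ'}g^V_{0,\bQ}(z)$. The remainder now couples extensively many channels. Nevertheless, we prove in Appendix C that
\begin{align}
\label{RQ}
\frac{\ell^3}{V}\sum_{\bQ}v_{\bQ}\|R_{\bQ}\|_*^2\to0,\qquad\sup_{\bQ}|\av{Y_{\bQ\bQ}}|\to0,
\end{align}
and that $\av{\{F_{\bQ},F_{\bQ}^\dag\}}-\av{\{F_{\bQ},F_{\bQ}^\dag\}}_0\to0$ uniformly.

We apply Eq.~(\ref{dyson}) to each $\bQ$, with $R_{\bQ}$ in place of $Y_zF$ and $Uv_{\bQ}$ in place of $U$ on the left side. Summing and using the Cauchy-Schwarz inequality, we obtain the weak convergence
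\begin{align}
\frac{\ell^3}{V}\sum_{\bQ}v_{\bQ}\sigma_{\bQ}\longrightarrow\int\frac{d^3q}{(2\pi)^3}\,v(\bm{q})\,\sigma_{Uv(\bm{q})}.
\end{align}
The limit has an atom at zero only if $Uv(\bm{q})$ equals the exceptional coupling on a set of positive measure. This occurs for at most countably many $U$. Integrating $\partial_U\Omega=-\sum_{\bQ}v_{\bQ}\av{F_{\bQ}^\dag F_{\bQ}}$ and using Eq.~(\ref{epsint}), we conclude that
\begin{align}
\label{mainKac}
\frac{\Omega(U)-\Omega(0)}{V}=\frac{1}{\ell^3}\left[\int\frac{d^3q}{(2\pi)^3}\,\epsilon\big(Uv(\bm{q})\big)+o(1)\right]
\end{align}
for every $U>0$ and $T\ge0$. Here $\epsilon$ is given by Eq.~(\ref{mainT}) or (\ref{main}) with the measure (\ref{sigmaphi}).

The gain is now extensive. It is a sum of bounded contributions, one from each center-of-mass momentum, and the occupation of each $F_{\bQ}$ remains bounded. Equation~(\ref{mainKac}) is the ladder sum used for tripling fluctuations in Ref.~\cite{TIKL}, here with free propagators and with the first-order term retained. For the attraction (\ref{HKac}), this sum is therefore exact to leading order in $1/\ell$ at arbitrary coupling.\\

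\noindent
{\it Conclusion and Outlook}---
In summary, we have obtained the exact ground-state energy and grand potential of the reduced Cooper triple Hamiltonian in the thermodynamic limit. The collective triple operator is bounded and propagates as a fermion in a separable potential, so it does not condense. A three-body attraction lowers the energy density only through an extensive number of center-of-mass momenta, and we have determined this lowering for a long-range attraction.

Equation~(\ref{mainKac}) does not give the energy for a contact interaction, nor does it exclude a pairing instability of Eq.~(\ref{HKac}) whose energy density is $o(\ell^{-3})$. Our bounds also leave room for the condensation of pairs of triples, which are even operators. Such charge-$6e$ order has been discussed for other SU(3) systems~\cite{Wang}, and it would be interesting to see whether a three-body attraction can produce it.\\

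\noindent
{\it Appendix A: Bounds on cubic operators}---
We use the $2M$ Majorana operators $\chi_{2a-1}=c_a+c_a^\dag$ and $\chi_{2a}=-i(c_a-c_a^\dag)$. For an antisymmetric tensor $X$ of rank $p$, let $\hat X=\sum_{i_1<\dots<i_p}X_{i_1\dots i_p}\chi_{i_1}\cdots\chi_{i_p}$. Fixing leading indices gives tensors $X_i$ and $X_{ij}$, and $p\hat X=\sum_i\chi_i\hat X_i$. If $X$ is real and $p=2$ or $3$, then $\hat X$ is anti-Hermitian.

Distinct cubic monomials commute if they share exactly one index, and anticommute otherwise. Distinct quadratic monomials commute if they are disjoint, and anticommute otherwise. For real $X$ of rank three, it follows that
\begin{align}
\label{A1}
\hat X^\dag\hat X=\sum_i\hat X_i^\dag\hat X_i-2\sum_{i<j<k}X_{ijk}^2 .
\end{align}

Now take any finite family of real antisymmetric matrices $B^r$, and set
\begin{align}
S&=\sum_r\hat B^{r\dag}\hat B^r,\qquad G_{ij,kl}=\sum_rB^r_{ij}B^r_{kl},\nn\\
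P&={\rm tr}_2\,G=\sum_rB^r(B^r)^{\sf T},
\end{align}
where ${\rm tr}_2$ is the partial trace. Let $\kappa=\max(\|G\|,\|P\|)$, and let $s_0$ be the smallest constant such that $\|S\|\le s_0\kappa$ for all families. It is finite because $\|S\|\le M^2\,{\rm tr}P$. We bound $s_0$ in terms of itself, starting from a splitting of quartic operators like that in Ref.~\cite{Christiansen}.

Expanding $S$ gives
\begin{align}
\label{A2}
S&=\tfrac12{\rm tr}P-\hat W,\nn\\
W_{ijkl}&=2\left(G_{ij,kl}-G_{ik,jl}+G_{il,jk}\right).
\end{align}
Regard $W$ as a matrix with row $(ij)$ and column $(kl)$. The first term in parentheses has norm $\|G\|$. The other two equal $\sum_rB^r\otimes B^r$ up to a permutation of columns, and have norm at most $\|P\|$ by the operator Cauchy-Schwarz inequality. If instead the row is $i$ and the column is $(jkl)$, each term has squared norm $\|{\rm tr}_2\,G^2\|\le\|G\|\|P\|$. In both arrangements, $W$ thus has norm at most $6\kappa$.

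For the new family $\{W_{ij}\}$, the quantities $\|G\|$ and $\|P\|$ are exactly the squares of these two norms. Equation~(\ref{A1}) then gives
\begin{align}
\label{A3}
\sum_i\hat W_i^\dag\hat W_i\le\sum_{ij}\hat W_{ij}^\dag\hat W_{ij}\le36s_0\kappa^2 .
\end{align}
From $4\hat W=\sum_i\chi_i\hat W_i$ and the Cauchy-Schwarz inequality, $\|\hat W\|\le\frac32\kappa\sqrt{2Ms_0}$. Since $\frac12{\rm tr}P\le M\kappa$, we obtain
\begin{align}
s_0\le M+\tfrac32\sqrt{2Ms_0},\quad\text{and hence}\quad s_0\le8M .
\end{align}

We now write $A-A^\dag=\hat X$ with $X$ real. As $A^2=0$, we have $\hat X^\dag\hat X=\{A,A^\dag\}$. In the orthonormal basis formed by the coefficient vectors of $\sqrt2c_a$ and $\sqrt2c_a^\dag$, the tensor $X$ is the direct sum of $-w/\sqrt8$ and its complex conjugate. As a matrix with row $i$ and column $(jk)$, it therefore has squared norm $2\lambda/8$. For the family $\{X_i\}$, both $\|G\|$ and $\|P\|$ equal this number, so $\kappa=\lambda/4$. Equation~(\ref{A1}) and $s_0\le8M$ prove Eq.~(\ref{norm}).

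To prove Eq.~(\ref{conc}), we represent the free state as a vacuum~\cite{AW}:
\begin{align}
c_a=\sqrt{1-n_a}\,\beta_a+\sqrt{n_a}\,\tilde\beta_a^\dag .
\end{align}
Let $\cN$ be the total number of $\beta$ and $\tilde\beta$ fermions. At $T=0$ only one of the two is needed for each $a$, and $\cN$ is the operator used in the main text. At $T>0$ we prove Eq.~(\ref{conc}) on the doubled Fock space.

Write $\chi_i=\alpha_i+\alpha_i^\dag$, where $\alpha_i$ is the annihilating part. Then $\sum_i\alpha_i^\dag\alpha_i\le2\cN$. The numbers $\Gamma_{ij}=\{\alpha_i,\chi_j\}$ form $M$ blocks of size two with entries of modulus at most one, so $\sum_{ij}|\Gamma_{ij}|^2\le4M$. By Eqs.~(\ref{A1}) and (\ref{A2}), $\{A,A^\dag\}$ equals a constant minus $\hat W$. Moving each $\alpha_i$ to the right, we find
\begin{align}
4\hat W&=\sum_i\left(\alpha_i^\dag\hat W_i-\hat W_i\alpha_i\right)+\hat D,\nn\\
2\hat D&=\sum_k\left(\alpha_k^\dag\hat D_k-\hat D_k\alpha_k\right)+{\rm const},
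\end{align}
where $D_{kl}=\sum_{ij}\Gamma_{ij}W_{ijkl}$. We have $\sum_i\hat W_i^\dag\hat W_i\le288M\kappa^2$ by Eq.~(\ref{A3}). Likewise, $\sum_k\|\hat D_k\|^2\le2\sum_{kl}|D_{kl}|^2\le288M\kappa^2$. By the Cauchy-Schwarz inequality, the expectation of each displayed sum is at most $C\kappa\sqrt{M\av{\cN}}$ in modulus. The sums vanish in the vacuum, which fixes the constant and proves Eq.~(\ref{conc}).\\

\noindent
{\it Appendix B: Remainder at zero total momentum}---
Let $F'=\sum_ef(E_e)w_eF_e$, with $f(E)=1$ or $1/(z-E)$, and let $Y=\{F',F^\dag\}-\av{\{F',F^\dag\}}_0$. It suffices to show that $\av{Z}\to0$ for
\begin{align}
Z=Y^\dag Y+\{YF,(YF)^\dag\}\ge0 .
\end{align}
By polarization, $\{F',F^\dag\}=\frac14\sum_{j=0}^3i^j\{A_j,A_j^\dag\}$ with $A_j=F'+i^jF$. Each $A_j$ has $\lambda\le C/V$. Equation~(\ref{norm}) thus gives $\|Z\|\le C$. If $\Pi_s$ projects onto $\cN\le s$, Eq.~(\ref{conc}) gives $\|\Pi_sY\Pi_s\|\le C\sqrt{s/V}$. Since $Y$ and $F$ change $\cN$ by at most four and three, respectively,
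\begin{align}
\label{B1}
\|Z^{1/2}\Pi_s\|^2\le C(s+1)/V .
\end{align}

At $T=0$, Eq.~(\ref{B1}) and Markov's inequality give $\av{Z}\le C(s+1)/V+C\av{\cN}/s$. We choose $s=\sqrt{V(\av{\cN}+1)}$. Then $\av{Z}\to0$, because $\av{\cN}=o(V)$.

At $T>0$, Eq.~(\ref{B1}) with $s=0$ gives $\av{Z}_0\le C/V$. The relative entropy of the interacting Gibbs state $\cD$ with respect to the free one $\cD_0$ satisfies
\begin{align}
\label{B2}
T\,\mathcal{S}(\cD\|\cD_0)=\Omega(U)-\Omega(0)+U\av{F^\dag F}\le C .
\end{align}
Let $q$ and $q_0$ be the probabilities of $Z>V^{-1/2}$ in these two states, so that $q_0\le CV^{-1/2}$. Relative entropy does not increase under a measurement, and therefore $q\ln(1/q_0)\le\mathcal{S}+\ln2$. Thus $q\le C/\ln V$, and $\av{Z}\le V^{-1/2}+Cq\to0$.\\

\noindent
{\it Appendix C: Remainder at finite range}---
We may assume $1\le\ell\le L$, and we measure distances on the torus. Choose a smooth, compactly supported real function $\zeta(\bk)$ that equals one on all momenta occurring in the support of $\phi$, and place the cutoff of condition (i) beyond its support. We call
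\begin{align}
\varphi_\gamma(\bx)=V^{-1/2}\sum_{\bk}\zeta(\bk)e^{i\bk\cdot\bx}c_{\bk,\gamma}
\end{align}
and its adjoint {\it fields}. They are bounded uniformly in $V$. By Poisson summation, their anticommutators decay faster than any power of the distance, also uniformly in $V$.

We first show that there is a $\delta\to0$ such that
\begin{align}
\label{C1}
|\av{O}-\av{O}_0|\le C\delta
\end{align}
for all even products $O$ of at most eight fields, at arbitrary points. The state is translation invariant, and the interaction has norm at most $CV\ell^{-3}$ by Eq.~(\ref{norm}).

At $T=0$, we normal order $O$ with respect to the Fermi sea. Each nonconstant term ends with the annihilating part $\alpha$ of a field or begins with a creating part $\alpha^\dag$, and its other factors are bounded. Translation invariance gives $\av{\alpha^\dag\alpha}\le C\av{\cN}/V$. Hence Eq.~(\ref{C1}) holds with $\delta^2=\av{\cN}/V$. This tends to zero by Eq.~(\ref{few}), since $\av{K}-E_0^{\rm FS}\le CV\ell^{-3}$.

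At $T>0$, we adapt the transportation argument of Ref.~\cite{DePalma}. Let $\bar O$ be the integral of all translates of $O$. The commutator $[\chi_i,\bar O]$ is a sum of a bounded number of terms $J=V^{-1/2}\int d^3x\,e^{\pm i\bk\cdot\bx}O'(\bx)$, up to bounded coefficients, where $O'$ is an odd product of fields. The decay of anticommutators gives $\|J\|^2\le\|\{J,J^\dag\}\|\le C$. By averaging $\bar O$ under conjugation with the two Majorana operators of mode $j$, we see that $\bar O$ is within $C$ in norm of an operator that does not involve that mode.

Let $\cD_j$ be the product of the restriction of $\cD$ to the first $j$ modes and the free state of the others, so that $\cD_M=\cD$. The states $\cD_j$ and $\cD_{j-1}$ agree on operators not involving mode $j$. Moreover, as in Eq.~(\ref{B2}),
\begin{align}
\sum_j\mathcal{S}(\cD_j\|\cD_{j-1})=\mathcal{S}(\cD\|\cD_0)\le CV\ell^{-3}.
\end{align}
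Pinsker's inequality, $\|\cD_j-\cD_{j-1}\|_1^2\le2\mathcal{S}(\cD_j\|\cD_{j-1})$, then yields
\begin{align}
V|\av{O}-\av{O}_0|\le C\sum_j\|\cD_j-\cD_{j-1}\|_1\le C\sqrt{MV\ell^{-3}} .\nn
\end{align}
This proves Eq.~(\ref{C1}) with $\delta=\ell^{-3/2}$.

Next, define $t(\bx)=V^{-1/2}\sum_{\bQ}e^{i\bQ\cdot\bx}F_{\bQ}$, and define $t_z(\bx)$ in the same way from $F_{z,\bQ}$. Both $\phi$ and $\phi/(z-E_e)$ are smooth and compactly supported. Hence $t$ and $t_z$ are superpositions of products of three fields, with weights that decay rapidly away from $\bx$. It follows that
\begin{align}
y(\bx,\bx')=\{t_z(\bx),t^\dag(\bx')\}-\av{\{t_z(\bx),t^\dag(\bx')\}}_0
\end{align}
is a superposition of operators $O-\av{O}_0$, with $O$ a product of four fields. The total absolute weight is at most $b(\bx-\bx')$, where $b$ decays faster than any power, uniformly in $V$. Equation~(\ref{C1}) gives $|\av{Y_{\bQ\bQ}}|\le C\delta\int b\le C\delta$. Replacing $t_z$ by $t$ proves the statement about $\av{\{F_{\bQ},F_{\bQ}^\dag\}}$.

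We also have
\begin{align}
&\int d^3x'\,\|\{t(\bx),t^\dag(\bx')\}\|\le C,\label{C2}\\
&\int d^3x''\,\|[y(\bx,\bx'),t(\bx'')]\|\le Cb(\bx-\bx'),\label{C3}\\
&\int d^3x_1d^3x_1'\,|\av{\{y^\dag(\bx,\bx'),y(\bx_1,\bx_1')\}}_0|\le Cb(\bx-\bx').\label{C4}
\end{align}
The first two follow from the decay of anticommutators. For the third, Wick's theorem leaves only terms with at least two contractions between the two factors $y$, because these are even and have zero mean. Each contraction is bounded and, by Parseval's identity, square integrable in the separation uniformly in $V$. Translating the second factor at fixed $\bx_1-\bx_1'$ and using the Cauchy-Schwarz inequality gives Eq.~(\ref{C4}).

Choose a smooth, compactly supported real function $h$ with $h=1$ on the support of $v$. Let $h_\ell(\bx)=V^{-1}\sum_{\bQ}h(\ell\bQ)e^{i\bQ\cdot\bx}$, and define $v_\ell$ similarly. Both are bounded by $C_j\ell^{-3}(1+|\bx|/\ell)^{-j}$ for every $j$. The convolution $\tau=v_\ell*t$ satisfies $\tau=h_\ell*\tau$. Consequently, the operator
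\begin{align}
R(\bx)=V^{-1/2}\sum_{\bQ}h(\ell\bQ)e^{i\bQ\cdot\bx}R_{\bQ}
\end{align}
obeys $R(\bm0)=\int d^3X\,\bar y(\bX)\tau(\bX)$, where
\begin{align}
\bar y(\bX)=\int d^3x\,d^3x'\,h_\ell(-\bx)h_\ell(\bx'-\bX)\,y(\bx,\bx').
\end{align}
The total absolute weight in $\bar y(\bX)$ is at most $Cp(\bX)$, with $p(\bX)=\ell^{-3}(1+|\bX|/\ell)^{-8}$. Equations~(\ref{C1}) and (\ref{C2})--(\ref{C4}) now give
\begin{align}
\|\tau\|^2&\le C\ell^{-3},\qquad\|[\bar y,\tau]\|\le C\ell^{-3}p,\nn\\
\|\bar y\|_*^2&\le C\left(\ell^{-6}p+\delta p^2\right).
\end{align}
We insert these into $\|\bar y\tau\|_*\le2\|\tau\|\|\bar y\|_*+\|[\bar y,\tau]\|$. Since $\int p\le C$ and $\int\sqrt p\le C\ell^{3/2}$, we obtain
\begin{align}
\|R(\bm0)\|_*\le C\ell^{-3/2}\left(\ell^{-3/2}+\delta^{1/2}\right).
\end{align}
Finally, Parseval's identity and translation invariance give $\sum_{\bQ}h(\ell\bQ)^2\|R_{\bQ}\|_*^2=V\|R(\bm0)\|_*^2$. As $v\le Ch^2$, the sum in Eq.~(\ref{RQ}) is at most $C(\ell^{-3}+\delta)$, which completes the proof.

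\end{document}
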